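\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\naive}{{\mathrm{naive}}}
\newcommand{\actsfromleft}{\mathrel{\circlearrowright}}
\newcommand{\actsfromright}{\mathrel{\circlearrowleft}}

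\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Burnside volume without weak factorization]{Equivariant specialization and Burnside volume without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kresch and Tschinkel that equivariant
birational types specialize in smooth projective families.
Weak factorization is replaced by a count of sources and sinks for a
$\G_m$-action. The method also yields the equivariant Burnside volume and the
birational invariance of classes in the equivariant Burnside group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}
Let $\fo$ be a complete DVR with uniformizer $\pi$, fraction field $K$, and
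residue field $k$ of characteristic zero.
A basic question about smooth projective families over $\fo$ is which birational
properties pass from the generic fiber to the special fiber.
Stable birational equivalence does, by Nicaise and Shinder \cite{NS}, and so does
birational equivalence, by Kontsevich and Tschinkel \cite{KT}.
Kresch and Tschinkel extended this to actions of a finite group $G$
\cite[Cor.\ 6.8]{BnG}:
\emph{Two smooth projective $\fo$-schemes with generically free $G$-actions have
$G$-equivariantly birational special fibers, whenever they have
$G$-equivariantly birational generic fibers.}

They obtain this from two constructions. The first is a class
\[ [X\actsfromright G]\in \Burn_{n,k}(G), \]
shown to be an equivariant birational invariant of a smooth projective or
quasiprojective variety \cite[Thms.\ 5.1, 5.15]{BnG}.
The second is the \emph{equivariant Burnside volume}
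\cite[Defn.\ 6.4, Thm.\ 6.6]{BnG}
\[ \rho^G_\pi\colon \Burn_{n,K}(G)\to \Burn_{n,k}(G). \]
The proofs in \cite{NS}, \cite{KT}, \cite{NO}, \cite{BnG} apply
weak factorization \cite{AKMW}, \cite{AT}, and then compute the effect of a
smooth blow-up; see \cite{survey} for a recent account.
Without a group action, a volume can also be extracted from the model-theoretic
integration theory of Hrushovski and Kazhdan \cite{HK}.

In this paper, we prove the specialization theorem directly from resolution of
singularities. As in \cite{KT}, the volume of a normal crossing model is an
alternating sum over the strata of its special fiber, and the problem is to
compare the volumes of two models $\cX'\to\cX$. We proceed as follows.
\begin{itemize}
\item We modify $\cX\times \PP^1$ to get a model $B$ with a $\G_m$-action, whose
general orbit runs from $\cX'$ to $\cX$.
\item The contribution of a stratum to the volume of $B$, taken modulo $\G_m$,
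can be read off at the source of the stratum.
\item Strata with a common source cancel, unless this source lies on $\cX'$.
What remains is the volume of $\cX'$.
\item The same sum, arranged by sinks, is the volume of $\cX$.
\end{itemize}
The scheme $B$ is a birational cobordism in the sense of W{\l}odarczyk \cite{Wcob},
and sources and sinks go back to Bia{\l}ynicki-Birula \cite{BB}.
We prove the few facts about them that we need.

Sections \ref{sec.prelim} and \ref{sec.spec} contain the complete proof of the
specialization theorem (Corollary \ref{cor.spec}), for arbitrary actions and
with no hypothesis on roots of unity.
The other sections recover the two constructions.
We deduce the existence of $\rho^G_\pi$ in Section \ref{sec.eBg}.
The invariance of $[X\actsfromright G]$ follows in Section \ref{sec.ebi} from the
same count and an elementary statement about lattices, proved in
Section \ref{sec.lattices}.
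In Section \ref{sec.comp} we compare with earlier proofs.

\section{Preliminaries: geometry}
\label{sec.prelim}
In this section, $R$ denotes $k$ or $\fo$, and $T:=\G_m$.
Varieties may be reducible, and a reduced scheme of finite type over a finitely
generated extension of $k$ is regarded as a birational type over $k$.
For a point $z$ of a regular scheme we put
\[ N_z:=\Spec \Sym_{k(z)}(\fm_z/\fm_z^2). \]
When $G$ acts, $\Gamma_z$ is the subgroup that sends $z$ to itself;
it acts semilinearly on $\fm_z/\fm_z^2$.
By averaging, semilinear representations of a finite group are completely
reducible. We write $\Ind$ for induction of an action from a subgroup to $G$.

\begin{defi}
A \emph{pair} $(X,D)$ consists of a regular scheme $X$, flat and projective over
$R$, an action of $G$ over $R$, and a simple normal crossing divisor
$D=D_1\cup\dots\cup D_\ell$, with every $D_i$ regular and $G$-invariant.
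We set
\[ D_I:=\bigcap_{i\in I}D_i,\qquad D_I^\circ:=D_I\setminus\bigcup_{i\notin I}D_i. \]
The components of the $D_I$ with $I\neq\emptyset$ are the \emph{strata}.
A \emph{morphism} $(X',D')\to (X,D)$ is an equivariant morphism $f$ with
$D'=f^{-1}(D)$, as sets.
A \emph{model} is a pair over $\fo$ whose divisor is the support of the special
fiber.
\end{defi}

The one deep result that we use is functorial resolution of singularities, in the
following form \cite[\S 1.1]{temkin}.

\medskip
\noindent
\textbf{Resolution (R):}
\emph{Let $W$ be a reduced projective $R$-scheme with an action of $G\times T$,
and let $F_1,\dots,F_m$ be invariant effective Cartier divisors.
After a sequence of blow-ups in invariant centers, $W$ becomes regular, and the
pre-image of $\bigcup F_j$ has support a simple normal crossing divisor
$D_1\cup\dots\cup D_\ell$, with every $D_i$ regular and invariant.
The open set where $W$ is regular and the $F_j$ are regular and mutually
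transverse is not modified.}

\begin{rema}
\label{rem.dominate}
A smooth projective $G$-variety $X\subset \PP^m_K$ is the generic fiber of a model:
embed $X$ in $\prod_{g\in G}\PP^m_\fo$ using the action, and apply \textbf{(R)} to
the closure.
Two models with equivariantly birational generic fibers are dominated by a third:
apply \textbf{(R)} to the closure of the graph.
\end{rema}

All of our schemes with $T$-action will be covered by invariant affine open sets
$\Spec(A)$, where the action is a grading $A=\bigoplus_{j\in\Z}A_j$.
A point $z$, closed or not, is \emph{fixed} if its ideal contains $A_j$ for all
$j\ne 0$. Then $\fm_z/\fm_z^2$ is graded, and the degrees that occur are the
\emph{weights} at $z$. A homogeneous function that is a unit at $z$ has degree $0$.

\begin{lemm}
\label{lem.source}
An integral projective $R$-scheme $S$ with $T$-action has exactly one fixed point
$S^+$ at which all weights are positive.
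Every fixed point with nonnegative weights lies in the closure of $S^+$.
\end{lemm}

\begin{proof}
By properness, the orbit map of the generic point of $S$ extends from $\G_m$ to the
origin. Let $S^+$ be the image of the origin.
On an invariant $\Spec(A)$ the orbit map is $\sum a_j\mapsto \sum a_j\tau^j$.
So $S^+\in\Spec(A)$ if and only if $A_{<0}=0$, and then $S^+$ is the prime ideal
$A_{>0}$. In particular, $S^+$ is fixed, with positive weights.

Let $z\in \Spec(A)$ be fixed, with nonnegative weights.
A nonzero homogeneous $a\in A$ has a nonzero initial form in some
$\fm_z^m/\fm_z^{m+1}$. Thus $\deg(a)\ge 0$, and $z$ is in the closure of
$S^+=A_{>0}$. If the weights are positive and $a(z)=0$, then $\deg(a)>0$;
hence $z=S^+$ in this case.
\end{proof}

We call $S^+$ the \emph{source}. Inverting the action, we get the \emph{sink} $S^-$,
and every statement about sources has a counterpart for sinks.

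\begin{lemm}
\label{lem.linear}
Let $S$ be smooth, projective, and irreducible over $k$, with an action of
$\Gamma\times T$, where $\Gamma$ is finite.
Let $z:=S^+$, and let $A$ be the ring spanned by the homogeneous elements of
$\cO_{S,z}$. Then $A_0=k(z)$, the fraction field of $A$ is $k(S)$, and:
\begin{itemize}
\item[(i)] Every $\Gamma$-stable graded $k(z)$-subspace of $A_{>0}$ that injects
into $\fm_z/\fm_z^2$ lies in one, $V$, that maps isomorphically, and $A=\Sym(V)$.
\item[(ii)] Every $(\Gamma\times T)$-equivariant vector bundle on $S$ is, over
$\Spec(A)$, equivariantly isomorphic to the pullback of its fiber at $z$.
\end{itemize}
\end{lemm}

\begin{proof}
The ideal of denominators of a homogeneous function is homogeneous.
So $A$ arises from the ring of an invariant affine neighborhood of $z$ by inverting
the nonzero elements of degree $0$.
Hence $A$ is nonnegatively graded and finitely generated over $A_0=k(z)$.
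The space $V$ exists by complete reducibility.
The map $\Sym(V)\to A$ is surjective by the graded Nakayama lemma, and injective
since $\dim(V)=\dim(\cO_{S,z})$.
For (ii), lift the fiber at $z$ to a $\Gamma$-stable graded space of sections.
These generate, again by Nakayama, and generate freely, by comparison of ranks.
\end{proof}

Next we recall the construction of a birational cobordism
\cite{Wcob}, \cite[\S 2]{AKMW}, keeping track of the divisors.

\begin{prop}
\label{prop.cobordism}
Let $(X',D')\to (X,D)$ be a birational morphism of pairs.
There are a pair $(B,E)$ with an action of $G\times T$, equivariantly birational to
$X\times\PP^1$, and a $T$-invariant morphism of pairs $(B,E)\to (X,D)$, such that:
\begin{itemize}
\item[(i)] $B$ contains, as invariant open subschemes, line bundles over $X'$ and
over $X$, with fiber coordinates of degree $1$, respectively $-1$.
On these, $E$ is the pre-image of $D'$, respectively $D$.
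\item[(ii)] A fixed point with no negative weight lies on the zero-section $X'$.
One with no positive weight lies on the zero-section $X$.
\end{itemize}
\end{prop}

\begin{proof}
Being projective and birational, $X'\to X$ is the blow-up of an ideal sheaf $\cJ$
\cite[Thm.\ 8.1.24]{liu}. Replacing $\cJ$ by the product of its translates does not
change the blow-up and makes $\cJ$ invariant.
Let $t$ be the coordinate on $\PP^1$, of degree $1$, and let $W$ be the blow-up of
$X\times \PP^1$ along the subscheme of $X\times\{0\}$ defined by $\cJ$.
The charts
\[ \Spec \cO_X[\cJ/h][t/h], \]
for local sections $h$ of $\cJ$, form a line bundle over $X'$.
The other line bundle is $X\times(\PP^1\setminus\{0\})$.
Apply \textbf{(R)} to $W$, first with no divisors, and then with the $G$-orbits of
components of the pre-image of $D$. This gives $(B,E)$ and leaves the two line
bundles untouched. Blow-ups of homogeneous ideals preserve the existence of an
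invariant affine cover.
By (i), the sources of the components of $B$ are the generic points of $X'$, and
the sinks are those of $X$. So (ii) follows from Lemma \ref{lem.source}.
\end{proof}

For a fixed point $z\in B$, let $M:=\{i\,|\,z\in E_i\}$.
Each $E_i$, $i\in M$, has a homogeneous local equation $x_i$ at $z$, of some degree
$w_i$. The next observation is the reason for all cancellations.

\begin{lemm}
\label{lem.cancel}
We have
\[
\sum_{\substack{I\subseteq M\\ w_i>0\text{ for all }i\in M\setminus I}}(-1)^{|I|}=
\begin{cases}
(-1)^{|M|},&\text{if $w_i=0$ for all $i\in M$},\\
0,&\text{otherwise}.
\end{cases}
\]
If $M\ne\emptyset$, then every $I$ in the sum is nonempty.
\end{lemm}

\begin{proof}
A local equation of $D$ pulls back to a function of degree $0$ of the form
$u\prod_{i\in M}x_i^{d_i}$, with all $d_i>0$ and $u$ a homogeneous unit.
Hence $\sum d_iw_i=0$.
So $P:=\{i\in M\,|\,w_i>0\}$ is empty only if all $w_i$ vanish, and equals $M$
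only if $M$ is empty. In the sum, $M\setminus I$ runs over the subsets of $P$.
\end{proof}

\section{Specialization}
\label{sec.spec}
In this section we show that the volume of a model depends only on the equivariant
birational type of its generic fiber.
Let $\Bir_k(G)$ be the free abelian group on equivariant birational types of
$G$-varieties over $k$ whose components form one orbit.
Any $G$-variety $Z$ has a class $\{Z\}$, the sum over its orbits of components.

Let $(\cX,D)$ be a model and $z\in D_M^\circ$, with $M\ne\emptyset$.
Near $z$ we have $\pi=u\prod_{i\in M}x_i^{d_i}$, where $x_i$ is an equation of
$D_i$ and $u$ is a unit. Setting the initial form of $\pi$ equal to $1$, we get a
smooth hypersurface
\begin{equation}
\label{eqn.Psi}
\Psi_z:=\Big\{u(z)\prod_{i\in M}x_i^{d_i}=1\Big\}\subset N_z.
\end{equation}
In the same way, the initial form of $\pi$ along $D_I^\circ$ defines a hypersurface
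\[ \Psi_I(\cX)\subset \cN_{D_I/\cX}|_{D_I^\circ}, \]
denoted by $\omega_I^{-1}(1)$ in \cite{BnG}.
It is smooth over $D_I^\circ$, with fiber $\Psi_\eta$ at each generic point $\eta$.

\begin{defi}
The \emph{volume} of the model $\cX$ is
\[ \vol(\cX):=\sum_{I\ne\emptyset}(-1)^{|I|-1}\{\Psi_I(\cX)\}\in\Bir_k(G). \]
\end{defi}

\begin{theo}
\label{thm.vol}
Models with $G$-equivariantly birational generic fibers have the same volume.
\end{theo}

\begin{proof}
By Remark \ref{rem.dominate}, we may assume that there is a birational morphism
$\cX'\to \cX$. Let $(B,E)$ be as in Proposition \ref{prop.cobordism};
it is a model.
For $y\in E$ with $T$-invariant closure, let $\psi(y)\in\Bir_k(G)$ be the class
defined by the ring of $T$-invariant rational functions on $\Ind\Psi_y$,
induced from $\Gamma_y$. Consider
\[ \Sigma:=\sum_S(-1)^{|I|-1}\psi(\eta_S), \]
where $S$ runs over the strata of $E$ modulo $G$, with $S$ a component of $E_I$
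and $\eta_S$ its generic point.
We will show, using sources, that $\Sigma=\vol(\cX')$.
The same argument with sinks gives $\Sigma=\vol(\cX)$.

\smallskip
\emph{Step 1: $\psi(\eta_S)=\psi(S^+)$.}
Put $z:=S^+$ and $\kappa:=k(z)$, and write $\pi=u\prod_{i\in M}x_i^{d_i}$ at $z$,
with $x_i$ homogeneous.
Since $S$ is the only component of $E_I$ through $z$, the subgroup of $G$
preserving $S$ is $\Gamma_z$. We apply Lemma \ref{lem.linear}.
The functions $u$ and $\gamma^*x_i/x_i$, for $\gamma\in\Gamma_z$, are homogeneous
units. So their restrictions to $S$ lie in $A_0=\kappa$ and equal their values at
$z$. In particular, we may choose $V$ to contain the $x_i|_S$ with
$i\in M\setminus I$.
Over $\Spec(A)$, the normal bundle of $S$ is then
\[ \Spec\Sym(V'),\qquad V':=V\oplus\bigoplus_{i\in I}\kappa x_i. \]
Both $V'$ and the cotangent space of $B$ at $z$ contain the graded representation
$\bigoplus_{i\in M}\kappa x_i$ of $\Gamma_z$, with quotient the cotangent space of
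$E_M$. By complete reducibility, there is an isomorphism between them that
preserves every $x_i$.
It identifies the part of $\Psi_I(B)$ over $\Spec(A)$ with $\Psi_z$, equivariantly
for $\Gamma_z\times T$, because both are given by the equation \eqref{eqn.Psi}.

\smallskip
\emph{Step 2: collecting terms.}
Let $z\in E$ be fixed.
There is one stratum through $z$ for each nonempty $I\subseteq M$, and it is
preserved by $\Gamma_z$. Its source is $z$ if and only if the weights of $E_M$
at $z$ are positive and $w_i>0$ for all $i\in M\setminus I$.
By Step 1 and Lemma \ref{lem.cancel}, the strata with source in the orbit of $z$
contribute $0$ to $\Sigma$, unless
\begin{equation}
\label{eqn.survive}
\text{$E_M$ has positive weights at $z$, and $w_i=0$ for all $i\in M$,}
\end{equation}
in which case they contribute $(-1)^{|M|-1}\psi(z)$.

By Proposition \ref{prop.cobordism}, condition \eqref{eqn.survive} forces
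$z\in\cX'$. Near such a point, $E_M$ is a line bundle over a stratum of $\cX'$, so
\eqref{eqn.survive} holds exactly when $z$ is the generic point of this stratum.
Then $\Psi_z$, formed in $B$, is a line bundle over $\Psi_z$, formed in $\cX'$,
and $T$ scales the fibers. Thus $(-1)^{|M|-1}\psi(z)$ is the contribution of this
orbit of strata to $\vol(\cX')$.
\end{proof}

\begin{coro}
\label{cor.spec}
Let $\cX$ and $\cX'$ be smooth projective $\fo$-schemes with $G$-actions.
If their generic fibers are $G$-equivariantly birational over $K$, then their
special fibers are $G$-equivariantly birational over $k$.
\end{coro}

\begin{proof}
With $D=D_1$ the special fiber, $\cX$ is a model, and $\Psi_{\{1\}}(\cX)\cong D$.
So $\vol(\cX)=\{D\}$, and likewise for $\cX'$. We conclude by
Theorem \ref{thm.vol}, as $\Bir_k(G)$ is free on equivariant birational types.
\end{proof}

\begin{exam}
The cancellation is visible already for smooth $\cX'=\cX$ and $\cJ=(\pi)$.
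The special fiber of $B$ consists of two copies of $D\times\PP^1$, glued along a
copy of $D$, where $\pi=x_1x_2$ with degrees $1$ and $-1$.
One copy of $D\times \PP^1$ has its source on $\cX'$.
The other shares its source with the intersection, and these two terms cancel.
\end{exam}

\section{Equivariant Burnside group}
\label{sec.eBg}
In this section we recall the definitions of \cite{BnG} and construct $\rho^G_\pi$.
As there, we assume from now on that $k$, and hence $K$, contains the roots of
unity of order the exponent of $G$.

\begin{defi}
The group $\Burn_{n,k}(G)$ has the following presentation
\cite[Defn.\ 4.2]{BnG}.

\medskip
\noindent
\textbf{Generators:}
Symbols $(H,N_G(H)/H\actsfromleft k(Y),\beta)$, which we shorten to $(H,Y,\beta)$.
Here:
\begin{itemize}
\item $H\subseteq G$ is abelian, with character group $H^\vee$;
\item $Y$ is a variety of dimension $d\le n$, up to equivariant birational
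equivalence, on which $N_G(H)/H$ acts generically freely, and transitively on
components;
\item every character of $H$ is realized, over a chosen component, by an
$N_G(H)$-linearized line bundle on a dense open subset of $Y$
(this is \cite[Assumption 1]{BnG}, and holds for one component if and only if it
holds for all);
\item $\beta$ is an unordered sequence of $n-d$ nonzero characters generating
$H^\vee$.
\end{itemize}

\noindent
\textbf{Relations:}

\noindent
\textbf{(C)} A symbol is unchanged when $\beta$ is conjugated by an element of
$N_G(H)$, or when all entries are conjugated by an element of $G$.

\noindent
\textbf{(B1)} $(H,Y,(a_1,-a_1,a_3,\dots))=0$.

\noindent
\textbf{(B2)} With symbols containing a zero character read as $0$,
\begin{align*}
(H,Y,(a_1,a_2,a_3,\dots))&=(H,Y,(a_1,a_2-a_1,a_3,\dots))\\
&\quad+(H,Y,(a_1-a_2,a_2,a_3,\dots))\\
&\quad+(\overline H,\overline Y,(a_2,a_3,\dots)|_{\overline H}).
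\end{align*}
Here $\overline H:=\ker(a_1-a_2)$. To get $\overline Y$, take a linearized line
bundle with character $a_1-a_2$, induce its total space to $G$, and keep the
components with generic stabilizer $\overline H$.
This is Construction \textbf{(A)} of \cite{BnG}, in geometric language.
\end{defi}

The \emph{stabilizer} $H_z$ of a point $z$ is the kernel of the action of $\Gamma_z$
on $k(z)$. An action is \emph{divisorial} if every $H_z$ is abelian and all of its
characters occur on fibers at $z$ of $G$-linearized line bundles.
This is \cite[Assumption 2]{BnG}. It passes from $X$ to any scheme with an
equivariant morphism to $X$.
For smooth $X$ of dimension $n$ with a generically free divisorial action, put
\[ [X\actsfromright G]^\naive:=\sum_{H,Y}(H,Y,\beta_Y). \]
The sum is over subgroups $H$ up to conjugacy and $N_G(H)$-orbits $Y$ of components
of $X^H$ with generic stabilizer $H$, and $\beta_Y$ lists the characters of the
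normal bundle. For projective $X$ this class is $[X\actsfromright G]$.

\begin{rema}
\label{rem.fixed}
Let a finite or diagonalizable group $\Delta$ act on $X$, preserving each $D_i$,
where $(X,D)$ is a pair. We recall that $X^\Delta$ is regular, with
$N_z(X^\Delta)=(N_zX)^\Delta$: if regular parameters at $z$ are chosen
equivariantly, then those of nontrivial type cut out $X^\Delta$.
So the component through $z\in D_i$ is contained in $D_i$ if and only if $\Delta$
acts nontrivially on the normal line of $D_i$ at $z$, and a component not contained
in $D$ is transverse to all $D_I$.
\end{rema}

\begin{lemm}
\label{lem.fixed}
Let $\cX$ be a model, $H\subseteq G$, and $\cY$ the union of the components of
$\cX^H$ not contained in the special fiber.
Then $\cY$ is a model for the group $N_G(H)$, and $\Psi_I(\cX)^H=\Psi_I(\cY)$.
A component of $\Psi_I(\cY)$ has the same generic stabilizer and the same normal
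characters as the component of $\cY$ over which it lies.
\end{lemm}

\begin{proof}
All fiber coordinates are nonzero on $\Psi_I(\cX)$.
So a point over $z\in (D_I^\circ)^H$ is fixed by $H$ if and only if $H$ acts
trivially on the normal lines of the $D_i$, $i\in I$.
By Remark \ref{rem.fixed} this means $z\in\cY$, and $\cY$ is transverse to $D_I$.
This proves the first assertions, and shows that the normal bundle of $\Psi_I(\cY)$
is pulled back from that of $\cY$.
For the generic stabilizers, apply the same to the subgroups containing $H$ and
compare dimensions.
\end{proof}

\begin{theo}
\label{thm.rho}
There is a homomorphism $\rho^G_\pi\colon\Burn_{n,K}(G)\to\Burn_{n,k}(G)$ with
\begin{equation}
\label{eqn.rho}
\rho^G_\pi(H,Y,\beta)=\sum_{I\ne\emptyset}(-1)^{|I|-1}(H,\Psi_I(\cY),\beta)
\end{equation}
for every model $\cY$ of $Y$ for the group $N_G(H)/H$, where symbols are extended
additively over orbits of components.
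If $\cX$ is a model with generically free divisorial action and generic fiber $X$
of dimension $n$, then
\[
\rho^G_\pi([X\actsfromright G])=
\sum_{I\ne\emptyset}(-1)^{|I|-1}[\Psi_I(\cX)\actsfromright G]^\naive.
\]
\end{theo}

\begin{proof}
An $N_G(H)$-linearized line bundle at the generic points of $\cY$ extends to $\cY$:
take the reflexive hull of the sheaf generated by the translates of a basis.
The character by which $H$ acts is constant on each component of $\cY$, so the
pullback to $\Psi_I(\cY)$ realizes the same character.
By Lemma \ref{lem.fixed}, $N_G(H)/H$ acts generically freely on $\Psi_I(\cY)$.
Hence the terms in \eqref{eqn.rho} are symbols.
By Theorem \ref{thm.vol}, their sum depends only on $(H,Y,\beta)$.

Formula \eqref{eqn.rho} changes only the middle entry, so it respects \textbf{(C)}
and \textbf{(B1)}, and in \textbf{(B2)} only the last term needs attention.
Let $\cL$ be a linearized line bundle on $\cY$ with character $a_1-a_2$.
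The components of $\Ind\PP(\cL\oplus\cO)$ with generic stabilizer $\overline H$
form a model of $\overline Y$, and
\[ \Psi_I(\PP(\cL\oplus\cO))=\PP(\cL\oplus\cO)\times_{\cY}\Psi_I(\cY). \]
So \textbf{(B2)} for $Y$ is sent to the alternating sum of the relations
\textbf{(B2)} for the $\Psi_I(\cY)$.
The final formula follows term by term from Lemma \ref{lem.fixed}.
\end{proof}

\section{Lattices and symbols}
\label{sec.lattices}
Quotients by $T$ lead to torus actions with finite kernel.
In this section we attach classes in $\Burn_{n,k}(G)$ to such actions.

Let $\Lambda$ be a lattice. A \emph{frame} is a linearly independent family in
$\Lambda$, up to order. Its \emph{index} is the index of the subgroup that it
generates in the saturation of this subgroup.
A family is \emph{pointed} if some real linear form is positive on it.
A \emph{flip} is a pointed family $V=(v_i)$ with exactly one linear relation
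$\sum w_iv_i=0$, up to scale. Given that there is exactly one relation, pointedness
means that
\[ P:=\{i\,|\,w_i>0\}\qquad\text{and}\qquad Q:=\{i\,|\,w_i<0\} \]
are both nonempty. For a function $s$ on frames, with values in an abelian group,
we call $V$ \emph{balanced} if
\begin{equation}
\label{eqn.balanced}
\sum_{\emptyset\ne J\subseteq P}s(V\setminus J)-
\sum_{\emptyset\ne J\subseteq Q}s(V\setminus J)=0.
\end{equation}
For $V=(v_1,v_2,v_1+v_2,\tau)$ this reads
\begin{equation}
\label{eqn.binary}
s(v_1,v_2,\tau)=s(v_1+v_2,v_2,\tau)+s(v_1,v_1+v_2,\tau)+s(v_1+v_2,\tau).
\end{equation}

\begin{lemm}
\label{lem.cocycle}
Let $W$ be a pointed family of $r+2$ vectors, of rank $r$, with $s$ defined on the
frames in $W$. If all flips in $W$ are balanced, except possibly for one with $r+1$
members, then that one is balanced too.
\end{lemm}

\begin{proof}
The relations of $W$ form a plane. The $i$-th coefficient of a relation is a vector
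$g_i$ in the dual plane, which we orient.
Let $L$ be a nonempty set of indices whose $g_i$ lie on a single open ray.
Then $W\setminus L$ is a flip, and $P$ and $Q$ consist of the $j$ with $g_j$
strictly to the left, respectively right, of the line through this ray.
Every flip with $r+1$ members arises in this way, exactly once.

Add the left-hand sides of \eqref{eqn.balanced} over all $L$.
A term $s(W\setminus L')$ occurs precisely when the $g_i$, $i\in L'$, are nonzero
and span a strictly convex two-dimensional cone.
It then occurs once for each boundary ray of the cone, with opposite signs.
So the total is zero.
\end{proof}

\begin{prop}
\label{prop.extend}
A function $s$ on frames of index $1$ that satisfies \eqref{eqn.binary} has a unique
extension to all frames for which every flip is balanced.
\end{prop}

\begin{proof}
For each frame $\sigma=(e_1,\dots,e_r)$ of index $>1$, choose a nonzero
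$v_\sigma\in\Lambda$ with coordinates in $[0,1)^r$ with respect to $\sigma$.
Condition \eqref{eqn.balanced} for the flip $(\sigma,v_\sigma)$ expresses
$s(\sigma)$ through frames of smaller rank, or of the same rank and smaller index.
This proves uniqueness and defines $s$.
We show that a flip $V$ is balanced by induction on its rank $r$, and then on the
largest index $m$ of a frame of rank $r$ in $V$.
Each time, we adjoin a vector $v$ and apply Lemma \ref{lem.cocycle} to $W:=(V,v)$.

Suppose $m=1$. By Cramer's rule, the relation is $\sum_Pv_i=\sum_Qv_i$.
If it has two terms, then \eqref{eqn.balanced} is trivial; if three, it is
\eqref{eqn.binary}. Otherwise we may assume $1,2\in P$, and we take $v:=v_1+v_2$.
The other flips of rank $r$ in $W$ generate the same subgroup and have shorter
relations, with coefficients $\pm1$. We conclude by induction on the length.

Suppose $m>1$. Write $V=(\sigma,u)$ with $\sigma$ of index $m$, and use coordinates
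with respect to $\sigma$, so that $u\in[-1,1]^r$.
The frames of rank $r$ in $W$, other than $\sigma$, have indices of the form
\[ m|u_i|,\qquad m|v_i|,\qquad m|u_iv_j-u_jv_i|. \]

(a) If $u\in[0,1)^r$, take $v:=v_\sigma$.
All of these indices are less than $m$. So the flips in $W$ that do not contain
$\sigma$ are balanced by induction, while $(\sigma,v)$ is balanced by definition.

(b) If $u\in(-1,1)^r$ and $u_i<0$ for some $i$, take $v:=u+e_i$.
Again all of these indices are less than $m$, and $(\sigma,v)$ is balanced by
induction on the number of negative coordinates.
Cases (a) and (b) cover every flip in which the largest index $m$ occurs just once.

(c) In general, obtain $v$ from $v_\sigma$ by subtracting $e_i$ whenever
$u_i<0<(v_\sigma)_i$. Then $0\ne v\in(-1,1)^r$ and $u_iv_i\ge0$ for all $i$.
So $u_iv_j$ and $u_jv_i$ never have opposite signs, and $|u_iv_j-u_jv_i|<1$.
After replacing $v$ by $-v$ if necessary, $W$ is pointed.
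All frames of rank $r$ containing $v$ have index less than $m$.
So in a flip of rank $r$ containing $v$, the index $m$ occurs at most once, and
the flip is balanced.
\end{proof}

Now let $Z$ be an $n$-dimensional variety with commuting actions of $G$ and of a
split torus $\TT$, each generically free, and with $G$ transitive on components.
Let $\Lambda$ be the cocharacter lattice of $\TT$.
A frame $\sigma=(v_1,\dots,v_r)$ of index $1$ embeds $\G_m^r$ in $\TT$.
Birationally, $Z$ is a $\G_m^r$-torsor over a $G$-variety, that is, a fiber product
of $r$ linearized line bundles with zero-sections removed.
The generic stabilizer $H_\sigma$ of a component of the base acts faithfully on
these, by characters $a_1,\dots,a_r$.
With $Y_\sigma$ the union of the components of the base that have generic
stabilizer $H_\sigma$, put
\[ s_Z(\sigma):=(H_\sigma,Y_\sigma,(a_1,\dots,a_r))\in\Burn_{n,k}(G), \]
read as $0$ if some $a_i$ is zero.

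\begin{lemm}
\label{lem.symbols}
The function $s_Z$ satisfies \eqref{eqn.binary}. Its extension to all frames
$\sigma=(v_1,\dots,v_r)$ has the following properties.
\begin{itemize}
\item[(i)] $s_Z(\sigma)$ depends only on the birational type of $Z$ with the action
of $G\times\G_m^r$ given by $\sigma$.
\item[(ii)] View the generic stabilizer $H$ of a component of $Z/\TT$ as a subgroup
of $\TT$. If a character $\chi$ of $\TT$ is trivial on $H$, with $\chi(v_1)=1$ and
$\chi(v_i)=0$ for $i>1$, then $s_Z(\sigma)=0$.
\end{itemize}
\end{lemm}

\begin{proof}
The first two frames on the right in \eqref{eqn.binary} span the same subtorus as
$\sigma$, with characters $(a_1,a_2-a_1,\dots)$ and $(a_1-a_2,a_2,\dots)$.
The third spans the kernel of the ratio of the first two coordinates, and the
quotient of $Z$ by this kernel is birational to a line bundle with character
$a_1-a_2$. So \eqref{eqn.binary} is \textbf{(B2)} when all $a_i$ are nonzero.
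Otherwise, each term contains a zero character or vanishes by \textbf{(B1)}.

By uniqueness of the extension we may replace $\TT$ by the image of $\G_m^r$, and
(i) follows. For index $1$, (ii) holds because $H_\sigma\subseteq H$ and
$a_1=\chi|_{H_\sigma}$. In general, the first coordinate of $v_\sigma$ is the integer
$\chi(v_\sigma)$, hence is $0$. So all frames in the recursion for $s_Z(\sigma)$
contain $v_1$ and satisfy the hypothesis of (ii).
\end{proof}

\section{Equivariant birational invariants}
\label{sec.ebi}
We treat projective and quasiprojective varieties together.
Throughout, $(X,D)$ is a pair over $k$ of dimension $n$, with generically free
divisorial action. Following \cite[Defn.\ 5.4]{BnG}, for $U:=X\setminus D$ we put
\begin{equation}
\label{eqn.class}
[U\actsfromright G]:=\sum_{I}(-1)^{|I|}[\cN_{D_I/X}\actsfromright G]^\naive,
\end{equation}
where the term $I=\emptyset$ is $[X\actsfromright G]$.
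Varieties $U$ and $U'$ are \emph{equivariantly birationally equivalent} if some
$G$-variety has equivariant projective birational morphisms to both.

\begin{lemm}
\label{lem.split}
For a point $z$ of a variety with divisorial action, every finite-dimensional
semilinear representation $V$ of $\Gamma_z$ over $k(z)$ is a direct sum of lines.
\end{lemm}

\begin{proof}
Each $a\in H_z^\vee$ occurs on a one-dimensional semilinear representation $L_a$.
By Hilbert's Theorem 90 for $\Gamma_z/H_z$, the space $(V\otimes L_a^{-1})^{H_z}$ has
an invariant basis. So the $a$-eigenspace of $V$ is a sum of copies of $L_a$.
\end{proof}

For $z\in D_M^\circ$ we may thus choose linear coordinates $x_i$, $i\in C$, on $N_z$,
each spanning a $\Gamma_z$-stable line, such that $M\subseteq C$ and $x_i$ defines
$D_i$ for $i\in M$. The torus $\G_m^C$, with basis of cocharacters $(v_i)$, acts on
\[ Z_z:=\Ind\{x_i\ne0\text{ for all }i\in C\}. \]
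For $J\subseteq C$ put $s_z(J):=s_{Z_z}((v_i)_{i\notin J})$.

\begin{lemm}
\label{lem.class}
We have $[U\actsfromright G]=\sum_z(-1)^{|M|}s_z(M)$, where $z$ runs over the points
of $X$ modulo $G$, and $z\in D_M^\circ$.
\end{lemm}

\begin{proof}
A component of a fixed locus in $\cN_{D_I/X}$ is stable under scaling in each
summand. So its generic point is that of a coordinate subspace, with coordinates
$J\subseteq I$, of the fiber over some $z\in D_I$.
Any such point contributes $s_z(J)$ to the naive class; it fails to be generic in
the fixed locus of its stabilizer exactly when a normal character is zero.
In \eqref{eqn.class}, $s_z(J)$ therefore has coefficient
$\sum_{J\subseteq I\subseteq M}(-1)^{|I|}$, which vanishes unless $J=M$.
\end{proof}

\begin{theo}
\label{thm.ebi}
Let $(X,D)$ and $(X',D')$ be pairs over $k$ of dimension $n$, with generically free
divisorial actions. If $U=X\setminus D$ and $U'=X'\setminus D'$ are equivariantly
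birationally equivalent, then $[U\actsfromright G]=[U'\actsfromright G]$ in
$\Burn_{n,k}(G)$.
\end{theo}

\begin{proof}
By properness, $U$ and $U'$ have the same pre-image in the closure of the graph in
$X\times X'$. By \textbf{(R)}, we may therefore assume that there is a birational
morphism of pairs $X'\to X$. Let $(B,E)$ be as in
Proposition \ref{prop.cobordism}. As $B$ maps to $X$, its $G$-action is divisorial.

At a fixed point $z\in E_M^\circ$, choose coordinates $x_i$, $i\in C$, as above and
homogeneous. Let $H_z\times T$ act on the $i$-th axis of $N_z$ by the character
$(a_i,w_i)$. The component of $B$ through $z$ is birational to one of
$X\times\PP^1$, so $H_z\times T$ acts faithfully on it, and hence on $N_z$.
Thus $G$ and $\G_m^C/T$ act generically freely on the $n$-dimensional variety
$Z_z/T$. The images $v_i$ of the basic cocharacters satisfy the single relation
$\sum w_iv_i=0$. For $J\subseteq C$ with $w|_J\ne0$, put
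\[ q_z(J):=s_{Z_z/T}((v_i)_{i\notin J}). \]
Call $J$ \emph{closed} if no $(a_i,w_i)$ with $i\notin J$ lies in the subgroup
generated by the $(a_j,w_j)$ with $j\in J$.
If $J$ is not closed, then some monomial $x_i\prod_{j\in J}x_j^{n_j}$, $i\notin J$,
is a character trivial on $H_z\times T$, and $q_z(J)=0$ by
Lemma \ref{lem.symbols}(ii).

A \emph{flag} $(Y,S)$ consists of:
\begin{itemize}
\item a component $Y$ of $B^\Delta$, where $\Delta$ is a subgroup of $H\times T$
for some abelian $H\subseteq G$, such that $Y\not\subset E$ and $T$ acts
nontrivially on $Y$;
\item a component $S$ of $Y\cap E_I$, for some $I$, possibly empty.
\end{itemize}
There are finitely many flags, since $H\times T$ acts with finitely many different
stabilizers. By Remark \ref{rem.fixed}, $S$ is smooth, and for a fixed point
$z\in S$, the subspace $N_zY$ has as coordinates a closed set $J\supseteq M$ with
$w|_J\ne0$. Each such $J$ comes from exactly one $Y$, obtained by taking for
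$\Delta$ the common kernel of the $(a_j,w_j)$, $j\in J$.
So the flags with $z\in S$ correspond to such sets $J$, together with subsets
$I\subseteq M$, and each of them is preserved by $\Gamma_z$.

\smallskip
\emph{Step 1: for a given flag, $q_z(J)$ is the same for $z=S^+$ and $z=S^-$.}
In both cases $\Gamma_z$ is the subgroup $\Gamma$ preserving the flag.
Lemma \ref{lem.linear} identifies $S$ birationally with the subspace of $N_z$ with
coordinates $J\setminus I$. It identifies $\cN_{E_i/B}|_S$, $i\in I$, with the
pullback of the $i$-th axis, and splits $\cN_{Y/B}|_S$ into the pullbacks of the
axes with $i\notin J$.
So $Z_z$ is birationally induced from the fiber product over $S$ of all of these
line bundles, and the $v_i$, $i\notin J$, scale the summands of $\cN_{Y/B}|_S$.
By the Jordan--H\"older theorem, two splittings into $(\Gamma\times T)$-equivariant
line bundles over the generic point of $S$ have the same summands, up to order and
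isomorphism. Now apply Lemma \ref{lem.symbols}(i).

\smallskip
\emph{Step 2: collecting terms.}
Add these values, with signs $(-1)^{|I|}$, over all flags modulo $G$.
Arranging the sum by sources and by sinks, we get
\begin{equation}
\label{eqn.twoways}
\sum_zc^+(z)=\sum_zc^-(z),
\end{equation}
where $z$ runs over the fixed points modulo $G$.
With $P$ and $Q$ the sets of $i\in C$ where $w_i$ is positive, respectively negative,
\[
c^+(z)=\sum_{\substack{J\supseteq M\\ w|_J\ne0}}q_z(J)
\sum_{\substack{I\subseteq M\\ J\setminus I\subseteq P}}(-1)^{|I|},
\]
and $c^-(z)$ is the same with $Q$ in place of $P$.
By Lemma \ref{lem.cancel}, both vanish unless $w|_M=0$, and then
\begin{align*}
c^+(z)&=(-1)^{|M|}\sum_{\emptyset\ne J\subseteq P}q_z(M\cup J),\\
c^-(z)&=(-1)^{|M|}\sum_{\emptyset\ne J\subseteq Q}q_z(M\cup J).
\end{align*}
If $P$ and $Q$ are nonempty, then $c^+(z)=c^-(z)$, since the flip
$(v_i)_{i\notin M}$ is balanced.
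By Proposition \ref{prop.cobordism}, $Q=\emptyset$ if and only if $z\in X'$.
In that case $w|_M=0$, the set $P$ consists of the fiber coordinate, and $Z_z/T$ is
the variety attached to $z$ as a point of $X'$.
So $c^-(z)=0$, and $c^+(z)$ is the term of $z$ in Lemma \ref{lem.class}, for $X'$.
The case $P=\emptyset$ is symmetric.
Hence \eqref{eqn.twoways} says that $[U'\actsfromright G]=[U\actsfromright G]$.
\end{proof}

\begin{coro}
Every smooth quasiprojective variety $U$ of dimension $n$ with generically free
$G$-action is equivariantly birationally equivalent to $X\setminus D$, for a pair
with divisorial action. The resulting class $[U\actsfromright G]$ is well defined
and is an equivariant birational invariant.
\end{coro}

\begin{proof}
Take an equivariant projective compactification and blow up the complement of $U$.
Choose an invariant effective Cartier divisor containing this complement and the
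locus where the action is not free, and apply \textbf{(R)}.
We get a pair $(X,F)$ with free action outside $F$, a standard form in the sense of
\cite{RY}.
By Remark \ref{rem.fixed}, each $H_z$ acts faithfully on the sum of the normal lines
of the $F_i$ through $z$. So the bundles $\cO(F_i)$ show that the action is
divisorial. Let $D\subseteq F$ be the pre-image of the complement of $U$.
The remaining assertions follow from Theorem \ref{thm.ebi}.
\end{proof}

\section{Comparisons}
\label{sec.comp}
The statements about $\Burn_{n,k}(G)$ and specialization are those of \cite{BnG},
and the formula for the volume comes from \cite[\S 5]{KT}.
We have not revisited the homomorphisms from $\Burn_{n,k}(G)$ to other groups,
studied in \cite[\S\S 7--8]{BnG}.
Our contribution is the method of proof, by a double count over sources and sinks;
we know of no earlier use of it for these results.

In \cite{BnG}, specialization rests on equivariant weak factorization \cite{AT} and
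on the comparison of punctured normal bundles under a blow-up, in the proof of
\cite[Prop.\ 5.8]{BnG}. Neither is used here.
Proposition \ref{prop.cobordism} is the opening step in the proof of weak
factorization \cite{AKMW}. That proof goes on to form the intermediate quotients of
$B$, make them toroidal, resolve them compatibly, and factor the resulting toroidal
maps. For specialization, Lemma \ref{lem.cancel} and the two steps in the proof of
Theorem \ref{thm.vol} replace all of this, together with the blow-up computation.

For the invariance of $[X\actsfromright G]$ we need, in addition,
Proposition \ref{prop.extend}. It takes the place of toric factorization
\cite{morelli}, \cite{Wtoric} and of the higher blow-up relations of
\cite[Prop.\ 4.7]{BnG}.
The interpretation of symbols as lattice cones, with an extension to singular cones
by subdivision, appears in \cite[\S 4]{KPT} and \cite[\S 3]{arith}.
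Our induction on the index is in the tradition of Morelli \cite{morelli} and of
the reduction of modular symbols by Ash and Rudolph \cite{AR} and
Bykovski\u{\i} \cite{byk}. Lemma \ref{lem.cocycle} is an application of Gale duality.

\begin{thebibliography}{99}

\bibitem{AKMW}
D. Abramovich, K. Karu, K. Matsuki, and J. W{\l}odarczyk.
Torification and factorization of birational maps.
\emph{J. Amer. Math. Soc.}, 15:531--572, 2002.

\bibitem{AT}
D. Abramovich and M. Temkin.
Functorial factorization of birational maps for qe schemes in characteristic 0.
\emph{Algebra Number Theory}, 13:379--424, 2019.

\bibitem{AR}
A. Ash and L. Rudolph.
The modular symbol and continued fractions in higher dimensions.
\emph{Invent. Math.}, 55:241--250, 1979.

\bibitem{BB}
A. Bia{\l}ynicki-Birula.
Some theorems on actions of algebraic groups.
\emph{Ann. of Math. (2)}, 98:480--497, 1973.

\bibitem{byk}
V. A. Bykovski\u{\i}.
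Generating elements of the annihilating ideal for modular symbols.
\emph{Funct. Anal. Appl.}, 37:263--272, 2003.

\bibitem{HK}
E. Hrushovski and D. Kazhdan.
Integration in valued fields.
In \emph{Algebraic geometry and number theory}, Progr. Math. 253, pages 261--405.
Birkh\"auser, 2006.

\bibitem{KPT}
M. Kontsevich, V. Pestun, and Yu. Tschinkel.
Equivariant birational geometry and modular symbols, 2019.
arXiv:1902.09894.

\bibitem{KT}
M. Kontsevich and Yu. Tschinkel.
Specialization of birational types.
\emph{Invent. Math.}, 217:415--432, 2019.

\bibitem{arith}
A. Kresch and Yu. Tschinkel.
Arithmetic properties of equivariant birational types, 2020.
arXiv:2012.04146.

\bibitem{BnG}
A. Kresch and Yu. Tschinkel.
Equivariant birational types and Burnside volume, 2020.
arXiv:2007.12538.

\bibitem{survey}
A. Kresch and Yu. Tschinkel.
Invariants in equivariant birational geometry, 2026.
arXiv:2602.23998.

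\bibitem{liu}
Q. Liu.
\emph{Algebraic geometry and arithmetic curves}.
Oxford University Press, 2002.

\bibitem{morelli}
R. Morelli.
The birational geometry of toric varieties.
\emph{J. Algebraic Geom.}, 5:751--782, 1996.

\bibitem{NO}
J. Nicaise and J. C. Ottem.
A refinement of the motivic volume, and specialization of birational types, 2020.
arXiv:2004.08161.

\bibitem{NS}
J. Nicaise and E. Shinder.
The motivic nearby fiber and degeneration of stable rationality.
\emph{Invent. Math.}, 217:377--413, 2019.

\bibitem{RY}
Z. Reichstein and B. Youssin.
Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties.
\emph{Canad. J. Math.}, 52:1018--1056, 2000.

\bibitem{temkin}
M. Temkin.
Functorial desingularization over $\mathbf{Q}$: boundaries and the embedded case.
\emph{Israel J. Math.}, 224:455--504, 2018.

\bibitem{Wtoric}
J. W{\l}odarczyk.
Decomposition of birational toric maps in blow-ups and blow-downs.
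\emph{Trans. Amer. Math. Soc.}, 349:373--411, 1997.

\bibitem{Wcob}
J. W{\l}odarczyk.
Birational cobordisms and factorization of birational maps.
\emph{J. Algebraic Geom.}, 9:425--449, 2000.

\end{thebibliography}

\end{document}
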